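\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\Surv}{\mathcal S}

\begin{document}

\title[The long-range contact process]{Sharp spread asymptotics and critical
extinction for the long-range contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the contact process on $\Z^d$ in which infection crosses distance $r$
at a rate comparable to $\lambda r^{-s}$. For $s\in(d,2d)$ and every
supercritical $\lambda$ we prove that, given survival, the time at which $x$ is
first infected is asymptotic in probability to $\phi(|x|)(\log|x|)^\Delta$.
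Here $\gamma:=s/(2d)$, $\Delta:=1/\log_2(1/\gamma)$, and $\phi$ is positive and
continuous with $\phi(r^\gamma)=\phi(r)$. We also find the almost-sure
asymptotics of the logarithm of the number of infected sites, and show that
$\phi$ is not constant for spread-out kernels. For all $s>d$ we prove that the
critical process dies out and that survival persists under truncation of the
kernel. The sharp asymptotics come from subadditivity along doubly-exponential
scales, applied to the concave envelope of the logarithm of the expected
population size.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model and main results}
The contact process, introduced by Harris~\cite{Harris}, is the standard model
of a spatial epidemic with recovery. For nearest-neighbor infections its
survival phase is described by two classical results: the critical process dies
out (Bezuidenhout and Grimmett~\cite{BG}), and a surviving process fills a
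linearly growing set of deterministic shape (Durrett and Griffeath~\cite{DG},
together with~\cite{BG}). Heavy-tailed infection kernels have long been used to
model dispersal (Mollison~\cite{Mollison}, Hinrichsen and Howard~\cite{HH},
Hallatschek and Fisher~\cite{HF}). Our aim is to find what replaces the two
classical results for such kernels.

Let $|\cdot|$ be the $\ell^\infty$-norm and fix $s>d$. Let
$J\colon\Z^d\to[0,\infty)$ be invariant under permutations and sign changes of
the coordinates, with $J(0)=0$ and, for some $c_J,C_J\in(0,\infty)$,
\begin{equation}\label{E:J}
c_J|x|^{-s}\le J(x)\le C_J|x|^{-s},\qquad x\ne0.
\end{equation}
An infected site $x$ recovers at rate one and infects $y$ at rate
$\lambda J(y-x)$. We write $\xi^A_t$ for the infected set at time $t$ when the
initial set is $A$. All initial sets are coupled by the graphical
representation, and $\xi_t:=\xi_t^{\{0\}}$. Put
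\[
\Surv:=\{\xi_t\ne\emptyset\text{ for all }t\},\qquad
\theta(\lambda):=P(\Surv),\qquad
\lambda_c:=\inf\{\lambda\colon\theta(\lambda)>0\}.
\]
Comparisons with a branching process and with the nearest-neighbor model give
$0<\lambda_c<\infty$. Let $\lambda_c^{(k)}$ be the critical value for the
truncated kernel $J(x)1_{\{|x|\le k\}}$. We begin with the phase transition.

\begin{theorem}\label{thm-1}
For every $d\ge1$ and $s>d$ we have $\theta(\lambda_c)=0$ and
$\lambda_c^{(k)}\downarrow\lambda_c$ as $k\to\infty$.
\end{theorem}

Our main interest is in the speed of the epidemic when $d<s<2d$. Set
\[
\gamma:=\frac s{2d},\qquad\Delta:=\frac1{\log_2(1/\gamma)},\qquad
\tau(x):=\inf\{t\ge0\colon x\in\xi_t\}.
\]
The role of the shape theorem is now played by:

\begin{theorem}\label{thm-2}
Let $s\in(d,2d)$ and $\lambda>\lambda_c$. There is a continuous
$\phi\colon(1,\infty)\to(0,\infty)$, with $\phi(r^\gamma)=\phi(r)$ for all
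$r>1$, such that
\begin{equation}\label{E:main}
\frac{\tau(x)}{\phi(|x|)(\log|x|)^\Delta}
\ \underset{|x|\to\infty}\longrightarrow\ 1
\quad\text{in probability under }P(\,\cdot\,|\,\Surv).
\end{equation}
The map $r\mapsto\phi(r)(\log r)^\Delta$ is an increasing bijection of
$(1,\infty)$ onto $(0,\infty)$. Its inverse $F$ satisfies
\begin{equation}\label{E:vol}
\frac{\log|\xi_t|}{d\log F(t)}\ \underset{t\to\infty}\longrightarrow\ 1
\quad\text{a.s.\ on }\Surv
\end{equation}
and, for every $\epsilon>0$,
\begin{equation}\label{E:couple}
\lim_{t\to\infty}\ \sup_{|x|\le F(t)^{1-\epsilon}}
P\bigl(\Surv,\ x\in\xi_t^{\Z^d}\smallsetminus\xi_t\bigr)=0.
\end{equation}
\end{theorem}

Thus, behind the front, a surviving epidemic agrees locally with the one started
from full occupancy. The factor $\phi$ cannot in general be replaced by a
constant:

\begin{theorem}\label{thm-3}
Let $s\in(d,2d)$ and $\lambda\int_{\R^d}(1+|x|)^{-s}\,dx>1$. For $w\in\N$ take
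$J(x):=w^{-d}(1+|x|/w)^{-s}$, $x\ne0$. If $w$ is large enough, then$\lambda>\lambda_c$ and $\phi$ is not constant.
\end{theorem}

\subsection{Remarks and open questions}
Theorem~\ref{thm-2} holds at every supercritical $\lambda$, with no exceptional
set, and it needs the kernel only up to constants. The radius $F(t)$ is of the
form $\exp\{\Theta(t^{1/\Delta})\}$ with $\Delta>1$. This is slower than the
exponential spread in the deterministic Fisher--KPP equation with heavy-tailed
dispersal (Cabr\'e and Roquejoffre~\cite{CR}). Theorem~\ref{thm-3} shows that
the stretched-exponential law and its oscillations persist for kernels that are
arbitrarily close to mean field.

Our proof of Theorem~\ref{thm-1} gives no rate, and our proof of
Theorem~\ref{thm-2} does not describe $\phi$ near $\lambda_c$. We therefore ask:

\begin{question}
Does $P(\xi_t\ne\emptyset)$ decay at least polynomially at $\lambda_c$? How does
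$\phi$ behave as $\lambda\downarrow\lambda_c$, and is it ever constant?
\end{question}

We do not treat the speed for $s\ge2d$. Nor do we treat kernels that lack the
symmetry or the two-sided bound \eqref{E:J}; both are used in
Section~\ref{sec2}.

\subsection{Earlier work and connections}
The exponent $\Delta$ was found by Biskup~\cite{B1} for graph distances in
long-range percolation. Biskup and Lin~\cite{BL} obtained a sharp asymptotic in
a continuum version of that model. Their key idea is that the cost of reaching
scale $r$ is, up to a small error, at most twice the cost of reaching scale
$r^\gamma$. After division by $2^n$, the costs at the scales $r^{\gamma^{-n}}$
are then essentially monotone. Biskup and Krieger~\cite{BK} carried this over to
$\Z^d$ with all nearest-neighbor edges present, for all but countably many edge
intensities. They also showed that the periodic factor is not constant at high
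intensity; the piecewise affine limit behind Theorem~\ref{thm-3} is modeled on
theirs.

For growth \emph{without} recovery, Chatterjee and Dey~\cite{CD} proved that
passage times are $(\log|x|)^{\Delta+o(1)}$, and Hallatschek and
Fisher~\cite{HF} derived the growth law from a heuristic self-consistency
relation. See~\cite{CDK} for a recent inhomogeneous version. By domination,
\cite{CD} bounds the spread of the contact process from above. We are not aware
of an earlier matching bound throughout the survival phase.

We take the idea of~\cite{BL} and run it in the opposite direction. Infection
times do not form a metric, and near $\lambda_c$ there is no dense backbone to
fall back on. So we apply subadditivity to an \emph{upper} bound on the expected
population. That bound comes from cutting a path at a long jump, as in
Trapman~\cite{Trapman}, Biskup~\cite{B2} and~\cite{CD}. Convergence forces the
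bound to be asymptotically tight, and tightness shows that the expectation is
not carried by very rare events. This lets us realize the expectation almost
surely by a hierarchical construction in the spirit of~\cite{B1}. No continuity
in $\lambda$ is needed.

The proof of Theorem~\ref{thm-1} adapts the block argument of~\cite{BG}, in the
form given by Liggett~\cite[Part~I, Section~2]{Liggett}. The new point is the
control of jumps that overshoot a box. Finite-range systems were treated in
general by Bezuidenhout and Gray~\cite{BGray}, and spread-out long-range
oriented percolation above the upper critical dimension by Chen and
Sakai~\cite{CS}. The analogue for unoriented percolation with $s<2d$ is due to
Berger~\cite{Berger}. We also recall a recent preprint of Bethuelsen and
Namugera on truncation for long-range contact processes, under a decay condition
that we remember as $s>2d+1$. We have not rechecked it, and we claim no priority
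for Theorem~\ref{thm-1} in that range.

\subsection{Outline}
Section~\ref{sec2} proves Theorem~\ref{thm-1} and shows that a surviving process
can reach positive density in a large box (Proposition~\ref{prop-dense}).
Section~\ref{sec3} gives the subadditivity bound (Proposition~\ref{prop-sub})
and a converse construction (Lemma~\ref{lemma-merge}). In Section~\ref{sec4} we
extract the limit and identify it with the growth of the population, first in
mean and then almost surely. Section~\ref{sec5} completes the proofs of
Theorems~\ref{thm-2} and~\ref{thm-3}.

\section{Finite-volume criterion}\label{sec2}
In this section $s>d$ is arbitrary. The goal is to turn survival into a
statement about a bounded space-time region.

\subsection{Graphical representation}
Put recovery marks on each line $\{x\}\times[0,\infty)$ at rate one, and arrows
from $x$ to $y$ at rate $\lambda J(y-x)$, using independent Poisson processes. A
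\emph{path} moves forward in time, avoids the marks and may follow arrows. We
write $(x,u)\to(y,t)$ if a path joins the two points, so that $\xi^A_t$ is the
set reached at time $t$ from $A\times\{0\}$. Let $B_r:=[-r,r]^d\cap\Z^d$, and
let $\xi_t^{[r]}$ be the set reached from $(0,0)$ by paths inside $B_r$. Set
\[
b:=\lambda\sum_xJ(x),\qquad \bar J(\ell):=\sum_{|x|>\ell}J(x),\qquad
V(t):=E|\xi_t|.
\]
We use the following standard facts; see \cite[Part~I]{Liggett}.
\begin{enumerate}
\item[(P1)] For $u\le t$, the set $\{y\colon(y,t-u)\to(x,t)\}$ has the law of
$x+\xi_u$.
\item[(P2)] The expected number of paths from $(0,0)$ to time $t$ that use
exactly $n$ arrows is $\e^{-t}(bt)^n/n!$. In particular, $V(t)\le\e^{(b-1)t}$.
\item[(P3)] A process started from $N$ sites dies out with probability at least
$(1+b)^{-N}$. By L\'evy's zero-one law, its size tends to infinity a.s.\ on
survival.
\item[(P4)] Events that are decreasing in the arrows and increasing in the marks
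are positively correlated (Harris' inequality).
\end{enumerate}

\subsection{Reproduction of seeds}
Given $n\in\N$, we write $(x,u)\Rightarrow(y,t)$ if every point of
$(y+B_n)\times\{t\}$ is reached from $(x+B_n)\times\{u\}$, and we call these
cubes \emph{seeds}. Let $q=q(n)>0$ be the probability that $\xi_1^{[n]}=B_n$.
For $L>n$, $i\in\{1,\dots,d\}$ and $\sigma\in\{\pm1\}^d$, define
\[
O_\sigma:=\{v\colon\sigma_jv_j\ge0\ \forall j\},\qquad
U_{i,\sigma}:=\{v\in B_{3L}\cap O_\sigma\colon\sigma_iv_i>L+n\}.
\]

\begin{lemma}\label{lemma-seed}
Suppose $\theta(\lambda)>0$. For each $\epsilon\in(0,1)$ there are integers
$n<L$ and $T>0$ such that, for all $i$ and $\sigma$, each of the following
events has probability at least $1-\epsilon$, using only paths inside $B_{4L}$:
\begin{enumerate}
\item[(a)] $(0,0)\Rightarrow(v,t)$ for some $v\in U_{i,\sigma}$ and some
$t\le T$;
\item[(b)] for any given $t\in[T/7,T]$, $(0,0)\Rightarrow(v,t)$ for some
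$v\in B_L\cap O_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta:=(\epsilon/2)^{d2^d}$. By ergodicity under spatial shifts, a.s.\
some site starts a surviving process. We can thus fix $n$ such that $\xi^{B_n}$
dies out with probability less than $\delta^2$. For $L>n$ let $\zeta_t$ be the
set reached from $B_n\times\{0\}$ by paths inside $B_L$, and let
\[
Y(t):=\lambda\int_0^t\sum_{u\in\zeta_{t'}}\sum_{v\notin B_L}J(v-u)\,dt'.
\]
Define $Y_{i,\sigma}(t)$ in the same way, with $v$ ranging over $U_{i,\sigma}$.

\smallskip\noindent
\emph{Step 1: Control of the overshoot.} We claim that, for some $c_n>0$
independent of $L$,
\begin{equation}\label{E:over}
\sum_{i,\sigma}Y_{i,\sigma}(t)\ge c_nY(t).
\end{equation}
The sets $U_{i,\sigma}$ cover $B_{3L}\smallsetminus B_{L+n}$. Let $u\in B_L$,
say with $u_1=|u|$, and put $D:=L+1-|u|$. Then
$\sum_{v\notin B_L}J(v-u)\le CD^{d-s}$. Consider the sites $v$ with
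$L+n<v_1\le L+n+D$ and $|v_j-u_j|\le D$ for $j\ge2$. There are at least $D^d$ of
them, they lie in $B_{3L}\smallsetminus B_{L+n}$, and they satisfy
$|v-u|\le2D+n$. Their contribution is at least $c_JD^d(2D+n)^{-s}$, which proves
\eqref{E:over}.

\smallskip\noindent
\emph{Step 2: Making a seed.} Choose $N$ so large that any set of more than $N$
sites contains $k$ sites at mutual distances exceeding $2n$, where
$(1-q)^k\le\epsilon/2$. If $|\zeta_t\cap O_\sigma|>N$, then with conditional
probability at least $1-\epsilon/2$ one of these sites is the center of a seed
at time $t+1$.

Next condition on the marks and arrows inside $B_L$. The endpoints of the arrows
that lead from $\zeta$ into $U_{i,\sigma}$ before time $t$ form a Poisson
process. Its total mass is $Y_{i,\sigma}(t)$ and its intensity is at most $b$
per site and unit time. An endpoint $(v,t')$ produces a seed at time $t'+1$ with
probability $q$, using only $(v+B_n)\times[t',t'+1]$; note that $v+B_n$ misses
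$B_L$. Divide space-time into cells of spatial side $2n+1$ and duration one, and
color the cells by parity with $2^{d+1}$ colors. Some color carries a fraction
$2^{-d-1}$ of the mass, and attempts from different cells of one color are
independent. Each cell has mass at most $b(2n+1)^d$, so all attempts fail with
probability at most $\exp\{-c'_nY_{i,\sigma}(t)\}$, where $c'_n>0$ does not
depend on $L$. Fix $M$ with $\e^{-c'_nM}\le\epsilon/2$.

\smallskip\noindent
\emph{Step 3: Choice of the box.} Put $N':=2^dN$ and $M':=d2^dM/c_n$. By (P3)
there is $t_0$ such that $P(|\xi_t^{B_n}|\le N')\le\delta^2$ for all $t\ge t_0$.
Let
\[
T_L:=\inf\{t\ge t_0\colon P(|\zeta_t|\le N')\ge\delta\}.
\]
The probability here is continuous in $t$ and tends to one, so $T_L<\infty$. On
any bounded time interval, $\zeta$ equals $\xi^{B_n}$ with probability tending
to one as $L\to\infty$. Hence $T_L\to\infty$, and
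$P(|\zeta_{T_L}|\le N')=\delta$ for large $L$.

Pass to a sequence along which both $L$ and $T_L$ increase. Let $\mathcal F_L$
be generated by the marks and arrows inside $B_L\times[0,T_L]$, and let
$H_L:=\{|\zeta_{T_L}|\le N',\,Y(T_L)\le M'\}$. On $H_L$,
\[
P(\xi^{B_n}\text{ dies out}\,|\,\mathcal F_L)\ge\e^{-M'}(1+b)^{-N'}.
\]
By L\'evy's zero-one law, $\xi^{B_n}$ dies out a.s.\ on the event that
infinitely many $H_L$ occur. So $\limsup P(H_L)<\delta^2$. By (P4),
$P(H_L)\ge\delta P(Y(T_L)\le M')$. We can therefore fix $L$ such that
$T:=T_L+1\ge7(t_0+1)$ and
\[
P(Y(T_L)\le M')\le\delta,\qquad
P(|\zeta_t|\le N')\le\delta\quad\text{for all }t\in[t_0,T_L].
\]
Symmetry, (P4) and \eqref{E:over} now give
\[
P(Y_{i,\sigma}(T_L)\le M)^{d2^d}\le\delta,\qquad
P(|\zeta_t\cap O_\sigma|\le N)^{2^d}\le\delta .
\]
Both probabilities are thus at most $\epsilon/2$, and Step~2 finishes the proof.
\end{proof}

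\subsection{Comparison with oriented percolation}
We need two known results. The first is due to Liggett, Schonmann and
Stacey~\cite{LSS}: given $k$ and $p<1$, every $k$-dependent family of
$\{0,1\}$-valued variables indexed by $\Z$, with means close enough to one,
dominates i.i.d.\ Bernoulli($p$) variables. The second concerns oriented bond
percolation on $\{(k,j)\colon j\ge0,\ k+j\text{ even}\}$. For $p$ close to one
there is $c_0>0$ such that, for all large $j$,
\begin{equation}\label{E:OP}
P\bigl((0,0)\text{ is connected to }(k,j)\bigr)\ge c_0,
\qquad |k|\le j/2,\ k+j\text{ even}.
\end{equation}
Indeed, as $p\to1$ the survival probability and the edge speed tend to one, and
between its edges the cluster of the origin agrees with that of the whole line
(Durrett~\cite{Durrett}).

\begin{proposition}\label{prop-dense}
Suppose $\theta(\lambda)>0$. Then:
\begin{enumerate}
\item[(1)] $\lambda_c^{(k)}<\lambda$ for some $k$;
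\item[(2)] there is $\rho\in(0,1]$ such that, for arbitrarily large $r\in\N$,
some $t$ satisfies $P(|\xi^{[r]}_t|\ge\rho r^d)\ge\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $n,L,T$ from Lemma~\ref{lemma-seed} for a small $\epsilon$. The events
there depend only on $B_{4L}\times[0,T]$. Their probabilities therefore stay
above $1-2\epsilon$ if we truncate $J$ at range $8L$ and lower $\lambda$
slightly. We work with this smaller process.

Let $D_z:=6Lz+B_{3L}$ for $z\in\Z^d$. We claim that, for each $x\in D_z$ and
each unit vector $e\in\Z^d$, with probability at least $1-26\epsilon$,
\begin{equation}\label{E:steer}
(x,0)\Rightarrow(y,7T)\ \text{ inside }6Lz+B_{13L},
\quad\text{for some }y\in D_{z+e}.
\end{equation}
By symmetry we may take $z=0$ and $e=e_1$. As long as the current center $y$ has
$y_1<3L$, apply (a) with $i=1$, $\sigma_1=1$ and $\sigma_jy_j\le0$ for $j\ge2$.
Each step ends at the first time a suitable seed appears, which is a stopping
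time. It raises $y_1$ by an amount in $(L,3L]$ and keeps the other coordinates
in $[-3L,3L]$. After at most six steps the center lies in $D_{e_1}$, and the
time left until $7T$ lies in $[T,7T]$. Split this time into seven equal parts
and apply (b) in each, with $\sigma$ pointing toward $6Le_1$. The center stays
in $D_{e_1}$. We used at most $13$ steps, so \eqref{E:steer} follows from the
strong Markov property.

Now fix an axis $i$ and start from a seed centered in $D_z$. Call $(k,j)$
occupied if this construction has produced a seed centered in $D_{z+ke_i}$ at
time $7Tj$, and select one such seed by a fixed rule. Declare the bond from
$(k,j)$ to $(k\pm1,j+1)$ open if $(k,j)$ is not occupied, or if \eqref{E:steer}
occurs for its seed with $e=\pm e_i$. Given the past, the bonds of one layer are
open with probability at least $1-26\epsilon$, and their range of dependence is
bounded by an absolute constant. Applying \cite{LSS} layer by layer, we see that
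for small $\epsilon$ the occupied sites dominate an oriented percolation cluster
obeying \eqref{E:OP}. In particular, the smaller process survives with positive
probability. This is (1).

For (2), create a seed at $(0,1)$ and then run $j$ layers along each of the $d$
axes in turn. Let $t:=1+7Tjd$ and $r:=19Lj$. Whenever $|z_i|\le j/2$ and
$z_i+j$ is even for all $i$, the set $\xi_t^{[r]}$ meets $D_z$ with probability
at least a constant times $c_0^d$. These cubes are disjoint, and for large $j$
there are at least $(j/4)^d$ of them. Hence $E|\xi^{[r]}_t|\ge cr^d$ with $c>0$
independent of $j$. Since $|\xi_t^{[r]}|\le(3r)^d$, this gives (2).
\end{proof}

The first of our results is now immediate.

\begin{proof}[Proof of Theorem~\ref{thm-1}]
The sequence $\lambda_c^{(k)}$ is non-increasing and bounded below by
$\lambda_c$. By Proposition~\ref{prop-dense}(1), $\theta(\lambda)>0$ implies
$\lambda>\lim_k\lambda_c^{(k)}\ge\lambda_c$. Both claims follow.
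\end{proof}

\section{Subadditivity bounds}\label{sec3}
From now on $s\in(d,2d)$, and we abbreviate
\[
a:=s/d=2\gamma\in(1,2).
\]
In this section and in Section~\ref{sec4.1}, the constants $C,C_1,\dots$ and
$\kappa$ depend only on $d$, $s$ and an upper bound on $b$. This uniformity is
needed for Theorem~\ref{thm-3}.

\subsection{Cutting at a long jump}
Define
\[
K(t):=\int_0^tV(u)V(t-u)\,du,\qquad m(t):=\lceil(\e b+1)(t+1)\rceil .
\]

\begin{lemma}\label{lemma-cut}
Let $0\le u\le t$, $\ell\ge1$, $r\ge m(t)\ell$ and $x\ne0$. Then
\begin{align}
E\bigl|\xi_u\smallsetminus\xi_u^{[r]}\bigr|
&\le\lambda\bar J(\ell)K(u)+\e^{-t},\label{E:cut1}\\
P(x\in\xi_u)&\le\lambda K(u)\max_{|y|\ge|x|/m(t)}J(y)+\e^{-t}.\label{E:cut2}
\end{align}
\end{lemma}

\begin{proof}
By (P2), the expected number of paths with at least $m(t)$ arrows is at most
$\e^{\e bu-m(t)}\le\e^{-t}$. Any other path that leaves $B_r$ uses an arrow
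longer than $\ell$. Any other path that ends at $x$ uses an arrow of length at
least $|x|/m(t)$. The parts of a path before and after an arrow lie in disjoint
time intervals. By the Mecke formula, the expected number of arrows from $y$ to
$z$ that lie on some path from $(0,0)$ to $(v,u)$ is
\[
\lambda J(z-y)\int_0^uP(y\in\xi_{u'})\,P(v-z\in\xi_{u-u'})\,du'.
\]
Summing over $v$ and over $y,z$ with $|z-y|>\ell$ gives \eqref{E:cut1}. Taking
$v=x$ and summing over $|z-y|\ge|x|/m(t)$ gives \eqref{E:cut2}.
\end{proof}

The mean population need not be increasing, but it cannot drop by much:

\begin{lemma}\label{lemma-mono}
We have $V(t+u)\ge\theta(\lambda)V(t)$ for all $t,u\ge0$.
\end{lemma}

\begin{proof}
Let $Z^y$ be the lexicographically first point of $\{x\colon(x,0)\to(y,u)\}$,
when this set is not empty. By translation invariance and (P1),
$\sum_yP(Z^y=x)=P(\xi_u\ne\emptyset)\ge\theta(\lambda)$ for each $x$. Since
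$Z^y\in A$ implies $y\in\xi^A_u$, we get $E|\xi^A_u|\ge\theta(\lambda)|A|$. Now
use the Markov property at time $t$.
\end{proof}

Assume $\theta(\lambda)>0$, and let $h$ be the \emph{least concave majorant} of
$\log V$ on $[0,\infty)$. By (P2), $h(t)\le(b-1)t$. As $h$ is concave and
bounded below, it is non-decreasing, with $h(0)=0$. Concavity also gives
\begin{equation}\label{E:K}
K(t)\le t\,\e^{2h(t/2)}.
\end{equation}
The recursion that drives the paper is:

\begin{proposition}[Subadditivity]\label{prop-sub}
Suppose $\theta(\lambda)>0$, and let $\Lambda_+\ge1$ satisfy
$\lambda\bar J(\ell)\le\Lambda_+\ell^{d-s}$ for all $\ell\ge1$. Then
\begin{equation}\label{E:sub}
h(2t)\le\gamma^{-1}h(t)+a^{-1}\log\Lambda_++C\log(2+t),\qquad t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Define $\ell\ge1$ by $\ell^s:=\Lambda_+(1+2t)\e^{2h(t)}$, and let
$r:=\lceil m(2t)\ell\rceil$. By \eqref{E:cut1} and \eqref{E:K},
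$V(2t)\le(2r+1)^d+\ell^d+1$. So $\log V(2t)$ is at most the right-hand side of
\eqref{E:sub}. That side is concave in $t$, and hence it also bounds $h(2t)$.
\end{proof}

\subsection{Founding colonies}
The converse bound says that a large infected set, whatever its shape, starts
many independent copies of the process.

\begin{lemma}\label{lemma-merge}
There is $\kappa\in(0,1)$ with the following property. Let $r\in\N$, $R\ge r$,
$t\ge0$ and $N,N',p>0$ satisfy
\[
P\bigl(|\xi_t^{[r]}|\ge N'\bigr)\ge p,\qquad
\lambda J(x)Nr^d\ge1\quad\text{for }0<|x|\le6R .
\]
Put $M:=(R/r)^d$, and let $|A|\ge N$. With probability at least
$1-2\e^{-\kappa pM}$, at least $\kappa pMN'$ sites are reached at time $t+1$
from $A\times\{0\}$ by paths that stay within distance $7R$ of $A$.
\end{lemma}

\begin{proof}
Summing the hypothesis over $x$ gives $M\le bN$. If $N<1$, the claim is thus
trivial for small $\kappa$, so let $N\ge1$. Choose $\lceil N/2\rceil$ sites of
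$A$ whose first coordinates have the same parity. Let $A'$ consist of those that
have no mark during $[0,1]$. By Hoeffding's inequality, $|A'|\ge N/8$ except
with probability $\e^{-cN}$, where $c$ is an absolute constant. Condition on
such an $A'$.

For $z\in(4r+1)\Z^d$, let $n_z\le N$ be the number of sites of $A'$ within
distance $5R$ of $z$. Consider the arrows, during $[0,1]$, from these sites to
the sites of $z+B_r$ of the other parity. There are at least $r^d$ such targets,
so the number of these arrows is Poisson with mean at least $n_z/N$. Call $z$
\emph{successful} if the following three things happen:
\begin{itemize}
\item there is such an arrow;
\item the endpoint $v$ of the first one has no mark during $[0,1]$;
\item paths from $(v,1)$ inside $v+B_r$ reach at least $N'$ sites at time $t+1$.
\end{itemize}
The cubes $z+B_{2r}$ are disjoint, so these events are independent. The event
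for $z$ has probability at least $pn_z/(2\e N)$. Every site is within distance
$5R$ of at least $M$ of the points $z$, and so $\sum_zn_z\ge MN/8$. The expected
number of successes is therefore at least $pM/(16\e)$. The Chernoff bound and
$N\ge M/b$ complete the proof.
\end{proof}

\section{Passage to the limit}\label{sec4}
We first obtain a limit from \eqref{E:sub} and prove that it is positive. We
then show that it describes $\log V$ itself, and finally $\log|\xi_t|$.

\subsection{The limit along doubly-exponential scales}\label{sec4.1}
Doubling the time raises the relevant spatial scale to the power $1/\gamma$.
This suggests the normalization in:

\begin{proposition}\label{prop-lim}
Under the assumptions of Proposition~\ref{prop-sub}, the limit
\[
\psi(t):=\lim_{n\to\infty}\gamma^nh(2^nt)
\]
exists for all $t\ge0$. The function $\psi$ is concave and non-decreasing, obeys
$\psi(2t)=\gamma^{-1}\psi(t)$, and satisfies
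\begin{equation}\label{E:psiup}
0\le\psi(t)\le(b-1)t+\frac{\log\Lambda_+}{2-a}+C\log(2+t).
\end{equation}
\end{proposition}

\begin{proof}
Let $u_n:=\gamma^n\bigl(h(2^nt)+(2-a)^{-1}\log\Lambda_+\bigr)\ge0$. By
\eqref{E:sub}, $u_{n+1}\le u_n+C\gamma^{n+1}\log(2+2^nt)$. The errors are
summable, so $u_n$ converges, and its limit is at most $u_0+C\log(2+t)$. The
other properties pass to the limit.
\end{proof}

A lower bound follows by iterating Lemma~\ref{lemma-merge}. In the next
statement we do not assume survival.

\begin{proposition}\label{prop-low}
Let $r\in\N$, $t\ge0$, $\rho\in(0,1]$ and $\Lambda_->0$ satisfy
$P(|\xi_t^{[r]}|\ge\rho r^d)\ge\rho$ and
\begin{equation}\label{E:Jlow}
\lambda J(x)\ge\Lambda_-R^{-s}\quad\text{whenever }R\ge r\text{ and }0<|x|\le6R.
\end{equation}
Put $Y:=d\log r+(2-a)^{-1}\log\Lambda_-$ and $\Gamma:=\log(2/\rho)$. There is a
constant $C$ such that $Y\ge C\Gamma$ implies $\theta(\lambda)>0$ and
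$\psi(t+1)\ge Y-C\Gamma$.
\end{proposition}

\begin{proof}
Start from $(r_0,t_0,N_0):=(r,t,\rho r^d)$ and define
\begin{gather*}
R_n:=(\Lambda_-N_nr_n^d)^{1/s},\qquad M_n:=(R_n/r_n)^d,\\
r_{n+1}:=\lceil8R_n\rceil,\qquad t_{n+1}:=2t_n+1,\qquad
N_{n+1}:=\tfrac12\kappa\rho M_nN_n .
\end{gather*}
Put $\rho_n:=N_n/r_n^d$ and $Y_n:=d\log r_n+(2-a)^{-1}\log\Lambda_-$. Direct
substitution gives
\begin{equation}\label{E:YM}
\log M_n=(\gamma^{-1}-1)Y_n+a^{-1}\log\rho_n,\qquad
Y_{n+1}\ge\gamma^{-1}Y_n+a^{-1}\log\rho_n .
\end{equation}
Suppose $M_j\ge1$ for all $j<n$. Then $r_{j+1}\le9R_j$, and so
$\rho_{j+1}\ge\frac12\kappa9^{-d}\rho\,\rho_j$. Hence
$\log\rho_j\ge-C_1(j+1)\Gamma$ for $j\le n$, and \eqref{E:YM} yields
\begin{equation}\label{E:Yn}
\gamma^nY_n\ge Y-C_2\Gamma .
\end{equation}
Given any $C_3>0$, we can take $C\ge C_2$ so large that $Y\ge C\Gamma$,
\eqref{E:YM} and \eqref{E:Yn} imply $\log M_n\ge C_3(n+1)\Gamma$. In particular
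$M_n\ge1$, and by induction all these bounds hold for every $n$. We choose $C_3$
so large that $\sum_n2\e^{-\kappa\rho M_n/2}\le1/2$.

Let $p_n:=P(|\xi^{[r_n]}_{t_n}|\ge N_n)$. If $p_n\ge\rho/2$, then the Markov
property at time $t_n$ and Lemma~\ref{lemma-merge} give
$p_{n+1}\ge p_n(1-2\e^{-\kappa\rho M_n/2})$, because $r_n+7R_n\le r_{n+1}$. By
induction, $p_n\ge\rho/2$ for all $n$. Since $t_n\to\infty$, it follows that
$\theta(\lambda)>0$. Moreover $t_n+1=2^n(t+1)$, so
\[
h\bigl(2^n(t+1)\bigr)\ge\log(\rho N_n/2)\ge Y_n-O(n).
\]
Multiply by $\gamma^n$ and use \eqref{E:Yn}.
\end{proof}

For the rest of this section we fix $J$ and $\lambda>\lambda_c$, and constants
may depend on both. By \eqref{E:J}, a finite $\Lambda_+$ exists, and
\eqref{E:Jlow} holds for all $r$ with $\Lambda_-:=6^{-s}\lambda c_J$.

\begin{corollary}\label{cor-psi}
The function $\psi$ is a continuous increasing bijection of $(0,\infty)$,
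comparable to $t^{1/\Delta}$, and $h(t)/\psi(t)\to1$ as $t\to\infty$. For each
$\epsilon>0$ there is $\epsilon'>0$ such that
\begin{equation}\label{E:strict}
\psi\bigl((1+\epsilon)t\bigr)\ge(1+\epsilon')\psi(t),\qquad t>0.
\end{equation}
\end{corollary}

\begin{proof}
Propositions~\ref{prop-dense}(2) and~\ref{prop-low} show that $\psi$ is positive
somewhere. Monotonicity and $\psi(2t)=2^{1/\Delta}\psi(t)$ then make it
comparable to $t^{1/\Delta}$. Being concave and unbounded, it is continuous and
strictly increasing. Monotone functions that converge to a continuous limit on
$[1,2]$ do so uniformly, which gives $h/\psi\to1$. By scaling, it suffices to
check \eqref{E:strict} on $[1,2]$, where it follows from compactness.
\end{proof}

Together with \eqref{E:K} and $2\psi(t/2)=a\psi(t)$, this shows
\begin{equation}\label{E:K2}
\sup_{u\le t}K(u)\le\e^{(a+o(1))\psi(t)},\qquad t\to\infty .
\end{equation}

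\subsection{Removing the concave envelope}
For $\delta\in(0,1/2)$ let
\[
r_\delta(t):=\Bigl\lceil\exp\Bigl\{\Bigl(1+\frac{4\delta}{a-1}\Bigr)
\frac{\psi(t)}d\Bigr\}\Bigr\rceil .
\]
Apply \eqref{E:cut1} with $\ell:=r_\delta(t)/m(t)$. By \eqref{E:K2}, its
right-hand side is at most $\e^{(1-4\delta+o(1))\psi(t)}$. So, for large $t$,
\begin{equation}\label{E:loc}
E\bigl|\xi_t\smallsetminus\xi_t^{[r_\delta(t)]}\bigr|
\le\e^{(1-2\delta)\psi(t)}.
\end{equation}
Call $t$ \emph{$\delta$-good} if $\log V(t)\ge(1-\delta)\psi(t)$. At such a time
most of the mean population lies in a box whose volume is not much larger than
that mean. This is the source of:

\begin{lemma}\label{lemma-step}
There are $\delta_0,c,C>0$ such that, for each $\delta\in(0,\delta_0]$ and all
sufficiently large $\delta$-good $t$:
\begin{enumerate}
\item[(1)] $P(|\xi_t|\ge\e^{(1-2\delta)\psi(t)})\ge\e^{-C\delta\psi(t)}$;
\item[(2)] if $\log|A|\ge y\ge\gamma\psi(t)$, then
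\[
P\Bigl(\log|\xi^A_{t+1}|\ge\frac{y+\psi(t)}a-C\delta\psi(t)\Bigr)
\ge1-\exp\{-\e^{c\psi(t)}\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\psi:=\psi(t)$, $r:=r_\delta(t)$ and $N':=\e^{(1-2\delta)\psi}$. By
\eqref{E:loc},
\[
p:=P\bigl(|\xi_t^{[r]}|\ge N'\bigr)\ge\frac{V(t)-2N'}{(2r+1)^d}
\ge\e^{-C_4\delta\psi}
\]
for large $t$, with $C_4$ independent of $\delta$. This proves (1).

For (2), use Lemma~\ref{lemma-merge} with $N:=\e^y$ and
$R:=(\Lambda_-Nr^d)^{1/s}$. Then $M=(\Lambda_-Nr^{d-s})^{1/a}$, and so
\[
\log(\kappa pM)\ge\frac{y-(a-1)\psi}a-C_5\delta\psi .
\]
Since $\gamma-(a-1)=1-\gamma>0$, the right-hand side is at least $2c\psi$ for
suitable $c$ and $\delta_0$. In particular $R\ge r$, and the failure probability
is as claimed. Adding $\log N'$ gives the stated bound on
$\log|\xi^A_{t+1}|$.
\end{proof}

We can now show that all large times are good.

\begin{proposition}\label{prop-mean}
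We have $\log V(t)/\psi(t)\to1$ as $t\to\infty$.
\end{proposition}

\begin{proof}
The upper bound follows from $\log V\le h$. Let
$g(t):=\liminf_n\gamma^n\log V(2^nt)$, which is non-decreasing by
Lemma~\ref{lemma-mono}, and let
\[
\mathcal T:=\{t>0\colon g(t')\ge\psi(t)\text{ for all }t'>t\}.
\]
This set is closed in $(0,\infty)$ and invariant under doubling and halving. It
suffices to prove $\mathcal T=(0,\infty)$. For then $g=\psi$, and
Lemma~\ref{lemma-mono} makes the convergence uniform on $[1,2]$.

\smallskip\noindent
\emph{Step 1: $\psi$ is affine near every $t\notin\mathcal T$.} By
Lemma~\ref{lemma-mono} there are $t'>t$ and $\eta>0$ such that, for infinitely
many $n$,
\[
\gamma^n\log V(2^nu)\le\psi(t)-\eta\quad\text{for all }u\le t'.
\]
Choose $\epsilon<\min\{t,t'-t\}$ with $\psi(t-\epsilon)>\psi(t)-\eta$, and put
$I:=[t-\epsilon,t+\epsilon]$. The function $h_n(u):=\gamma^nh(2^nu)$ is the
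least concave majorant of $u\mapsto\gamma^n\log V(2^nu)$. Let $\chi_n$ be the
affine function that agrees with $h_n$ at the endpoints of $I$. Outside $I$ we
have $\chi_n\ge h_n$. On $I$ we have
$\chi_n\ge h_n(t-\epsilon)>\psi(t)-\eta$ for large $n$. So, along our
subsequence, $\chi_n$ is also a majorant. This forces $h_n=\chi_n$ on $I$, and
hence $\psi$ is affine on $I$.

\smallskip\noindent
\emph{Step 2: $\mathcal T$ has no gaps.} The function $\psi$ is not affine on
all of $(0,\infty)$, so $\mathcal T\ne\emptyset$. If
$\mathcal T\ne(0,\infty)$, there are thus $t_1<t_2$ in $\mathcal T$ with
$(t_1,t_2)\cap\mathcal T=\emptyset$. By Step~1, $\psi$ is affine on $[t_1,t_2]$,
and so
\begin{equation}\label{E:mid}
a^{-1}\bigl(\psi(t_1)+\psi(t_2)\bigr)
=\gamma^{-1}\psi\bigl(\tfrac12(t_1+t_2)\bigr)=\psi(t_1+t_2).
\end{equation}
Fix $t'>t_1+t_2$ and a small $\delta$. Choose $u_i>t_i$ with $u_1<u_2$,
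$u_1+u_2<t'$ and $\psi(t_i)>(1-\delta)\psi(u_i)$. The times $2^nu_i$ are
$\delta$-good for large $n$. Apply Lemma~\ref{lemma-step}(1) at time $2^nu_2$,
and then Lemma~\ref{lemma-step}(2) with $t:=2^nu_1$ and
$y:=(1-2\delta)\psi(2^nu_2)$. This gives
\[
\liminf_{n\to\infty}\gamma^n\log V\bigl(2^n(u_1+u_2)+1\bigr)
\ge a^{-1}\bigl(\psi(u_1)+\psi(u_2)\bigr)-C'\delta\psi(t'),
\]
with $C'$ independent of $\delta$. By Lemma~\ref{lemma-mono} and \eqref{E:mid},
letting $\delta\downarrow0$ shows $g(t')\ge\psi(t_1+t_2)$. Hence
$t_1+t_2\in\mathcal T$. Then the midpoint of the gap lies in $\mathcal T$, which
is a contradiction.
\end{proof}

\subsection{Almost sure growth}
Lemma~\ref{lemma-step}(2) halves the relative shortfall of $\log|\xi_t|$ each
time $t$ doubles. A slow start is therefore forgotten.

\begin{proposition}\label{prop-as}
Almost surely on $\Surv$, $\log|\xi_t|/\psi(t)\to1$ as $t\to\infty$.
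\end{proposition}

\begin{proof}
Ignoring recoveries during $[t,t+1]$ gives
$E\sup_{t\le u\le t+1}|\xi_u|\le\e^bV(t)$. Since $\e^{-\eta\psi(t)}$ is summable
over $t\in\N$ for each $\eta>0$, Markov's inequality and the Borel--Cantelli
lemma give the upper bound.

For the lower bound fix $\eta\in(0,1-\gamma)$, and let
$\delta:=\min\{\delta_0,\eta/(4C)\}$ with $C$ from Lemma~\ref{lemma-step}. For
integers $T,t\ge1$ define
\[
E^T_t:=\bigl\{\log|\xi_{T+t}|\ge(1-\eta)\psi(t)\bigr\}.
\]
Write $t=u+u'+1$ with $u':=\lfloor(t-1)/2\rfloor\le u$. For large $t$, the time
$u'$ is $\delta$-good by Proposition~\ref{prop-mean}. As
$\psi(t)/\psi(u')\to2/a$, we also have
\[
\frac{(1-\eta)\psi(u)+\psi(u')}a-C\delta\psi(u')\ge(1-\eta)\psi(t).
\]
The Markov property at time $T+u$ and Lemma~\ref{lemma-step}(2) yield
\[
P\bigl(E^T_u\smallsetminus E^T_t\bigr)\le\exp\{-\e^{c\psi(u')}\}=:\epsilon_t
\]
uniformly in $T$, and $\sum_t\epsilon_t<\infty$.

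Fix a large $u_0$. By (P3), the probability that $\Surv$ occurs while $E^T_t$
fails for some $t\in[u_0,2u_0]$ tends to zero as $T\to\infty$. If all these
events occur and $t>2u_0$ is the first index for which $E^T_t$ fails, then
$E^T_u\smallsetminus E^T_t$ occurs. Since $\psi(T+t)/\psi(t)\to1$, we conclude
that
\[
P\Bigl(\Surv,\ \liminf_{t\in\N,\,t\to\infty}
\frac{\log|\xi_t|}{\psi(t)}<1-\eta\Bigr)\le\sum_{t>2u_0}\epsilon_t .
\]
Let $u_0\to\infty$ and then $\eta\downarrow0$. This proves the lower bound along
the integers. Given $\xi_t$, at least a quarter of its sites have no mark during
$[t,t+1]$, except with probability exponentially small in $|\xi_t|$. The
conditional Borel--Cantelli lemma extends the bound to real times.
\end{proof}

\section{Infection times}\label{sec5}
It remains to translate the growth of the population into statements about a
given site, and to evaluate $\psi$ for spread-out kernels.

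\begin{proof}[Proof of Theorem~\ref{thm-2}]
Define
\[
\phi(r):=\frac{\psi^{-1}(d\log r)}{(\log r)^\Delta},
\qquad\text{so that}\qquad F(t)=\e^{\psi(t)/d}.
\]
The stated properties of $\phi$ follow from Corollary~\ref{cor-psi}, the
identity $\psi(2t)=\gamma^{-1}\psi(t)$ and $\gamma^\Delta=1/2$. Formula
\eqref{E:vol} is Proposition~\ref{prop-as}.

\smallskip\noindent
\emph{Step 1: Proof of \eqref{E:couple}.} Put $u:=(t-1)/2$ and
$\hat\xi:=\{z\colon(z,u+1)\to(x,t)\}$. The sets $\xi_u$ and $\hat\xi-x$ are
i.i.d.\ by (P1), and they are independent of the marks and arrows during
$(u,u+1)$. On $\Surv\cap\{x\in\xi_t^{\Z^d}\}$ both are non-empty.

Take $\delta$ small, $r:=r_\delta(u)$ and $N:=\frac12\e^{(1-\delta)\psi(u)}$. We
have $P(\xi_u\ne\emptyset,\,\Surv^{\mathrm c})\to0$. So
Proposition~\ref{prop-as}, \eqref{E:loc} and Markov's inequality give
\[
P\bigl(\xi_u\ne\emptyset,\ |\xi_u\cap B_r|<N\bigr)\longrightarrow0 .
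\]
Suppose then that $\xi_u\cap B_r$ and $\hat\xi\cap(x+B_r)$ both have at least
$N$ sites. With probability tending to one, each contains at least $N/4$ sites
with no mark during $[u,u+1]$. If these two groups intersect, or if an arrow
leads from the first to the second during $[u,u+1]$, then $x\in\xi_t$. For
disjoint groups the number of such arrows is Poisson with mean at least
$cN^2(|x|+2r)^{-s}$. Now
\begin{gather*}
\log N^2=(1-\delta+o(1))\,a\psi(t),\qquad
s\log|x|\le(1-\epsilon)\,a\psi(t),\\
s\log r=\Bigl(1+\frac{4\delta}{a-1}+o(1)\Bigr)\gamma\,a\psi(t).
\end{gather*}
Since $\gamma<1$, for small $\delta$ the mean diverges, uniformly in $x$.

\smallskip\noindent
\emph{Step 2: Upper bound on $\tau(x)$.} Put $t_x:=\psi^{-1}(d\log|x|)$, fix
$k,W\in\N$, and let $t_j:=(1+\epsilon)t_x+jW$ for $1\le j\le k$. By
\eqref{E:strict} and \eqref{E:couple},
\[
P\bigl(\Surv,\ x\in\xi_{t_j}^{\Z^d}\smallsetminus\xi_{t_j}
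\text{ for some }j\le k\bigr)\longrightarrow0\quad\text{as }|x|\to\infty.
\]
Consider the events that $(x,t_j)$ is reached from time $t_j-W$. They are
independent, and each has probability at least $\theta(\lambda)$. By (P1), the
probability that the $j$-th one occurs while $x\notin\xi_{t_j}^{\Z^d}$ is at
most $P(\xi_W\ne\emptyset,\,\Surv^{\mathrm c})$. Therefore
\[
\limsup_{|x|\to\infty}P\bigl(\Surv,\ \tau(x)>(1+2\epsilon)t_x\bigr)
\le(1-\theta(\lambda))^k+kP(\xi_W\ne\emptyset,\,\Surv^{\mathrm c}).
\]
Let $W\to\infty$ and then $k\to\infty$.

\smallskip\noindent
\emph{Step 3: Lower bound on $\tau(x)$.} Let $t:=t_x/(1+\epsilon)$. After time
$\tau(x)$, the site $x$ has no mark for one time unit with probability $1/\e$.
Using \eqref{E:cut2} and \eqref{E:K2}, we get
\[
P\bigl(\tau(x)\le t-1\bigr)\le\e\sum_{j\in\N,\,j\le t}P(x\in\xi_j)
\le Ct\Bigl(m(t)^s|x|^{-s}\e^{(a+o(1))\psi(t)}+\e^{-t}\Bigr).
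\]
By \eqref{E:strict}, $a\psi(t)\le(1+\epsilon')^{-1}s\log|x|$. As $t$ is
polylogarithmic in $|x|$, the right-hand side tends to zero. This completes the
proof of \eqref{E:main}.
\end{proof}

For the last theorem we compare the bounds of Propositions~\ref{prop-lim}
and~\ref{prop-low}, which match to leading order at a suitable time.

\begin{proof}[Proof of Theorem~\ref{thm-3}]
As $w\to\infty$, the total rate $b$ tends to a limit larger than one. All
constants below are independent of $w$. Put
\[
\beta:=b-1,\qquad D:=d\log w,\qquad t_*:=D/\beta .
\]
The process $|\xi_t|$ is dominated by a linear birth-and-death process, so
$E|\xi_t|^2\le C\e^{2\beta t}$. Since $J\le w^{-d}$,
\[
V'(t)\ge\beta V(t)-\lambda w^{-d}E|\xi_t|^2,\qquad\text{and hence}\qquad
\e^{-\beta t}V(t)\ge1-Cw^{-d}\e^{\beta t}.
\]
For a large constant $C_0\ge1$, the time $t_1:=t_*-C_0$ thus satisfies
$V(t_1)\ge cw^d$.

We may take $\Lambda_+:=Cw^{s-d}$, and (P2) gives $K(t_1)\le t_*w^d$. Apply
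\eqref{E:cut1} with $\ell:=wD^{2/(s-d)}$ and $r:=\lceil m(t_1)\ell\rceil$. For
large $w$ it yields $E|\xi_{t_1}^{[r]}|\ge cw^d/2$, while $w\le r\le wD^C$. It
follows that $P(|\xi^{[r]}_{t_1}|\ge\rho r^d)\ge\rho$ with $\rho:=D^{-C'}$.
Also, \eqref{E:Jlow} holds with $\Lambda_-:=7^{-s}\lambda w^{s-d}$.

Both $\log\Lambda_+$ and $\log\Lambda_-$ equal $(a-1)D+O(1)$. For large $w$,
Proposition~\ref{prop-low} gives $\theta(\lambda)>0$, and so $\lambda>\lambda_c$
by Theorem~\ref{thm-1}. Together with \eqref{E:psiup}, it also gives
\[
\psi(t_*)\ge\frac D{2-a}-O(\log D),\qquad
\psi\bigl(\tfrac34t_*\bigr)\le\Bigl(\frac34+\frac{a-1}{2-a}\Bigr)D+O(\log D).
\]
If $\phi$ is constant, then $\psi$ is a multiple of $t^{1/\Delta}$. Were this so
for arbitrarily large $w$, the two bounds would imply
\[
u^{1/\Delta}\le(2-a)u+(a-1)\quad\text{at }u=\tfrac34 .
\]
The two sides agree at $u=1$ and at $u=1/2$, where both equal $\gamma$. The left
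side is strictly concave and the right side is affine. So the inequality fails
at $u=3/4$, and $\phi$ is not constant for large $w$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Berger} N.~Berger, Transience, recurrence and critical behavior for
long-range percolation, \emph{Commun. Math. Phys.} 226 (2002), 531--558.
\bibitem{BGray} C.~Bezuidenhout and L.~Gray, Critical attractive spin systems,
\emph{Ann. Probab.} 22 (1994), 1160--1194.
\bibitem{BG} C.~Bezuidenhout and G.~Grimmett, The critical contact process dies
out, \emph{Ann. Probab.} 18 (1990), 1462--1482.
\bibitem{B1} M.~Biskup, On the scaling of the chemical distance in long-range
percolation models, \emph{Ann. Probab.} 32 (2004), 2938--2977.
\bibitem{B2} M.~Biskup, Graph diameter in long-range percolation, \emph{Random
Structures Algorithms} 39 (2011), 210--227.
\bibitem{BK} M.~Biskup and A.~Krieger, Arithmetic oscillations of the chemical
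distance in long-range percolation on $\Z^d$, \emph{Ann. Appl. Probab.} 34
(2024).
\bibitem{BL} M.~Biskup and J.~Lin, Sharp asymptotic for the chemical distance in
long-range percolation, arXiv:1705.10380.
\bibitem{CR} X.~Cabr\'e and J.-M.~Roquejoffre, The influence of fractional
diffusion in Fisher--KPP equations, \emph{Commun. Math. Phys.} 320 (2013),
679--722.
\bibitem{CD} S.~Chatterjee and P.~S.~Dey, Multiple phase transitions in
long-range first-passage percolation on square lattices, \emph{Comm. Pure Appl.
Math.} 69 (2016), 203--256.
\bibitem{CDK} S.~Chatterjee, P.~S.~Dey and D.~Kim, Inhomogeneous long-range
first-passage percolation in a random vertex environment, arXiv:2609.20422.
\bibitem{CS} L.-C.~Chen and A.~Sakai, Critical behavior and the limit
distribution for long-range oriented percolation.~I, \emph{Probab. Theory
Related Fields} 142 (2008), 151--188.
\bibitem{Durrett} R.~Durrett, Oriented percolation in two dimensions,
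\emph{Ann. Probab.} 12 (1984), 999--1040.
\bibitem{DG} R.~Durrett and D.~Griffeath, Contact processes in several
dimensions, \emph{Z. Wahrsch. Verw. Gebiete} 59 (1982), 535--552.
\bibitem{HF} O.~Hallatschek and D.~S.~Fisher, Acceleration of evolutionary
spread by long-range dispersal, \emph{Proc. Natl. Acad. Sci. USA} 111 (2014),
E4911--E4919.
\bibitem{Harris} T.~E.~Harris, Contact interactions on a lattice, \emph{Ann.
Probab.} 2 (1974), 969--988.
\bibitem{HH} H.~Hinrichsen and M.~Howard, A model for anomalous directed
percolation, \emph{Eur. Phys. J. B} 7 (1999), 635--643.
\bibitem{Liggett} T.~M.~Liggett, \emph{Stochastic Interacting Systems: Contact,
Voter and Exclusion Processes}, Springer, 1999.
\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey, Domination by
product measures, \emph{Ann. Probab.} 25 (1997), 71--95.
\bibitem{Mollison} D.~Mollison, Spatial contact models for ecological and
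epidemic spread, \emph{J. Roy. Statist. Soc. Ser. B} 39 (1977), 283--326.
\bibitem{Trapman} P.~Trapman, The growth of the infinite long-range percolation
cluster, \emph{Ann. Probab.} 38 (2010), 1583--1608.
\end{thebibliography}

\end{document}
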